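# Apparent Rate of a Diffusion-Controlled Three-Molecular Reaction at Arbitrary Concentrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the reaction of diffusing $A$ and $B$ particles on immobile catalytic sites as a many-particle problem, with no closure assumption. For $d\ge3$, one explicit formula gives the rate per site within a factor of two for all concentrations, diffusion coefficients and reactivities. It becomes exact at small and at large concentrations. This rate governs the bulk kinetics when the catalyst is dilute. For balanced fluxes of $A$ and $B$ we find the leading fluctuation correction. For $d\le2$, the long-time rate at an isolated site is the smaller of the two Smoluchowski fluxes, however small the concentrations.

## I. Introduction

In many catalytic processes two mobile reactants combine only at a third, immobile particle:
$$A+B+C\longrightarrow \textit{Product}+C.\tag{1}$$
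The kinetics is usually written as
$$\frac{dC_A}{dt}=-k_{app}C_AC_BC_C,\tag{2}$$
and one wants $k_{app}$ in terms of microscopic parameters.

For bimolecular reactions, Smoluchowski [1] obtained the rate from the flux of independent particles into one sink. For reaction (1), even a single site poses a many-body problem, since each species is the sink of the other. Burlatsky and Moreau [2] estimated $k_{app}$ in two limits. At small concentrations they kept one $AB$ pair near the site. At large concentrations they factorized the local reaction rate, and found that in the diffusion-controlled limit the smaller of the two fluxes sets the rate. They left open the fluctuation-induced kinetics when the fluxes are equal.

Later work refined the dilute limit. Oshanin and Blumen [3] and Bénichou *et al.* [4] treated random catalysts by Collins–Kimball and Wilemski–Fixman approximations. Flegg [5] found the exact few-body constant for a suitably shaped reaction region. Many-body effects have been studied in well-mixed droplets [6], at interfaces through postulated bounds on correlations [7], and for one species on a surface whose reactivity depends on exposure [8]. We know of no result that controls the rate of (1) at finite concentrations.

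We use the following model. The particles perform independent random walks on $\mathbb Z^d$ with generators $D_A\Delta$ and $D_B\Delta$, where $\Delta f(x)=\sum_{|y-x|=1}[f(y)-f(x)]$. They start from independent Poisson fields of densities $a$ and $b$. Every $AB$ pair that shares a site of the active set $\mathcal C$ is removed at rate $\kappa$. All five parameters are positive and finite. For finite $\mathcal C$, let $\mathcal R(t)$ be the mean number of reactions up to time $t$.

Let $p_t(x)$ be the kernel of $e^{t\Delta}$, and put $p_A(t)=p_{D_At}(0)$, $p_B(t)=p_{D_Bt}(0)$. For $d\ge3$ define $g=\int_0^\infty p_t(0)\,dt$ and
$$G_A=\frac g{D_A},\quad G_B=\frac g{D_B},\quad G_{AB}=\int_0^\infty p_Ap_B\,dt,\quad \frac1k=\frac1\kappa+G_{AB}.\tag{3}$$
We prove five statements.

**(i) One site, all concentrations.** For $d\ge3$ and $\mathcal C=\{0\}$, the rate $J=J(a,b)=\lim\mathcal R(t)/t$ exists. With $\bar a=a-G_AJ$ and $\bar b=b-G_BJ$,
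$$k\,\bar a\bar b\ \le\ J\ \le\ \min\big\{\kappa\,\bar a\bar b,\ k[\theta a\bar b+(1-\theta)\bar ab]\big\},\tag{4}$$
where $\theta=(G_AG_B)^{-1}\iint_{0<r<s}p_A(r)p_B(s)\,dr\,ds\in(0,1)$. Consequently the explicit rate
$$J_*=\frac{2kab}{S+\sqrt{S^2-4k^2abG_AG_B}},\qquad S=1+k(aG_B+bG_A),\tag{5}$$
satisfies
$$0\le1-\frac{J_*}{J}\le\min\Big\{\frac12,\ kG_{AB},\ 2\mu,\ \mu^{-1/2}\Big\},\qquad \mu=k\max(aG_B,bG_A).\tag{6}$$

**(ii) Large sites.** For $d\geq3$ the rate $J$ exists for every finite $\mathcal C$. For a lattice ball of radius $R\to\infty$ in $d=3$, with the other parameters fixed,
$$J=4\pi R\min(aD_A,bD_B)\,[1+O(R^{-1/2})].\tag{7}$$

**(iii) Balanced fluxes.** In case (i), let $a/G_A=N+\alpha\sqrt N$ and $b/G_B=N\to\infty$, with $\alpha,\kappa,D_A,D_B$ fixed. Then
$$J=N-\Psi(\alpha)\sqrt N+o(\sqrt N),\tag{8}$$
with $\Psi$ given by Eq. (32). For $D_A=D_B$,
$$\Psi(0)=G_A^{-1}\,E\sqrt{1/\kappa+G_{AB}\,\xi^2/2},\tag{9}$$
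where $\xi$ is a standard normal variable.

**(iv) Low dimensions.** For $\mathcal C=\{0\}$ and $t\to\infty$,
$$\mathcal R(t)\sim\begin{cases}4\min(a\sqrt{D_A},\,b\sqrt{D_B})\sqrt{t/\pi},&d=1,\\[2pt] 4\pi\min(aD_A,\,bD_B)\,t/\ln t,&d=2.\end{cases}\tag{10}$$

**(v) Bulk kinetics.** Let $d\ge3$, and let each site be active independently with probability $c$. As $c\to0$, the mean densities at time $\tau/c$ converge, locally uniformly in $\tau$, to the solution of
$$\frac{dC_A}{d\tau}=\frac{dC_B}{d\tau}=-J(C_A,C_B),\qquad C_A(0)=a,\quad C_B(0)=b.\tag{11}$$
In this limit Eq. (2) therefore holds with $k_{app}=J(C_A,C_B)/(C_AC_B)$.

The main new step is a two-sided bound on the $AB$ covariance, in Sec. III B. We first collect the facts about bimolecular trapping that will be needed.

## II. Bimolecular reactions

### A. Smoluchowski flux

Let $d\ge3$, let $\mathcal C$ be finite, and put $G(x)=\int_0^\infty p_t(x)\,dt$. Let $h(x)$ be the probability that a walk from $x$ ever visits $\mathcal C$. The measure $\nu=-\Delta h\ge0$ is supported on $\mathcal C$, and
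$$h=G*\nu,\qquad \operatorname{cap}=\sum_x\nu(x).\tag{12}$$
The density $a(1-h)$ is stationary for $A$ particles absorbed on $\mathcal C$. If they start from a Poisson field with this density, their first arrivals on $\mathcal C$ form a Poisson process of rate $aD_A\operatorname{cap}$.

For one site, $h=G/g$, the rate is $a/G_A$, and
$$\sum_xp_{D_As}(x)[1-h(x)]=\frac1{G_A}\int_0^sp_A(r)\,dr.\tag{13}$$

For a ball of radius $R$ in $d=3$ we use $G(x)=(4\pi|x|)^{-1}[1+O(|x|^{-2})]$ [9]. Optional stopping gives $h(y)\ge G(y)/\max G$ outside the ball, the maximum being over its boundary sites. Hence $1-h=O(1/R)$ next to the ball. This and $h(0)=1$ give
$$\max\nu=O(1/R),\qquad\operatorname{cap}=4\pi R+O(1).\tag{14}$$

### B. Time averages

For $z>0$ write $\langle f\rangle_z=z\int_0^\infty e^{-zt}f(t)\,dt$. In any dimension, let $G_A(z)$, $G_B(z)$ and $G_{AB}(z)$ be the Laplace transforms of $p_A$, $p_B$ and $p_Ap_B$. Put $1/k(z)=1/\kappa+G_{AB}(z)$. Since $p_A(t)\sim(4\pi D_At)^{-d/2}$, as $z\to0$ we have
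$$G_A(z)\sim\frac1{2\sqrt{D_Az}}\quad(d=1),\qquad G_A(z)\sim\frac{\ln(1/z)}{4\pi D_A}\quad(d=2).\tag{15}$$
Karamata's Tauberian theorem [10] converts the behavior of $\langle \mathcal R'\rangle_z$ as $z\to0$ into that of $\mathcal R(t)$ as $t\to\infty$.

## III. Three-molecular reactions

### A. Construction and comparison of systems

Give each particle a complete free path, and each $AB$ pair an independent Poisson clock of rate $\kappa$. A *contact* is a ring that occurs while the two paths share a site. It is a reaction if the site is active and both particles are still alive.

Consider time-ordered chains of $n$ contacts, through distinct particles, that lead to a given particle before time $t$. By the Mecke formula [11], their mean number is at most $[\kappa t\max(a,b)]^n/n!$. Each fate thus depends on finitely many particles, and the process is defined for every $\mathcal C$.

Let $\eta_t(x)$ and $\zeta_t(x)$ count the live $A$ and $B$ particles. They are bounded by the independent Poisson numbers of free paths. Their means $u,v$ obey
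$$\partial_tu=D_A\Delta u-j,\qquad\partial_tv=D_B\Delta v-j,\tag{16}$$
where $j(x)=Er(x)\le\kappa ab$ and $r(x)=\kappa1_{\mathcal C}(x)\eta(x)\zeta(x)$.

We compare systems by the tracer coupling used for two-species annihilation in [12,13]. Run two systems with the same paths and clocks. A *discrepancy* is a particle alive in exactly one of them.

Suppose that a contact on a site active in both systems is a reaction in only one. Then at least one partner was already dead in the other system. Either two discrepancies disappear, or one passes to the other partner on the same site. This has two consequences.

**(P1)** Adding an $A$ particle leaves exactly one discrepancy at every later time. It is either an extra $A$, or a missing $B$ together with one extra reaction. The same holds with the species exchanged. Allowing one more contact to be reactive leaves at most two discrepancies.

**(P2)** Let $w_A,w_B$ be the mean densities of discrepancies. Put $f=w_A+w_B$ and $F=D_Aw_A+D_Bw_B$. Then $\partial_tf\le\Delta F+\sigma$, where $\sigma=2\kappa ab$ on sites active in only one system and $\sigma=0$ elsewhere.

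Let $D^*=\max(D_A,D_B)$ and $G^z(x)=\int_0^\infty e^{-zt/D^*}p_t(x)\,dt$. Since $\Delta G^z=(z/D^*)G^z-\delta_0$ and $F\le D^*f$, (P2) gives
$$\partial_t(G^z*f)\le z\,G^z*f-F+G^z*\sigma.$$
Multiplying by $ze^{-zt}$ and integrating, we obtain
$$\langle F\rangle_z\le G^z*(zf_{t=0}+\sigma).\tag{17}$$

### B. Correlations

Let $\mathcal C$ be finite. Define
$$\Gamma_{AB}(x,y)=\operatorname{Cov}(\eta(x),\zeta(y)),\qquad\Gamma_{AA}(x,y)=\operatorname{Cov}(\eta(x),\eta(y))-\delta_{xy}u(x),$$
and define $\Gamma_{BB}$ likewise.

**Lemma 1.** *At every time, $\Gamma_{AB}(x,y)\le0$, and the kernels $\Gamma_{AA}$ and $\Gamma_{BB}$ are positive semidefinite.*

*Proof.* The Harris–FKG inequality states that square-integrable increasing functions of a Poisson process have nonnegative covariance [11].

Condition on the $B$ paths. The $A$ paths, each marked with its clocks, then form a Poisson process. By (P1), $\eta_t(x)$ increases and $\zeta_t(y)$ decreases when a point is added, so their conditional covariance is nonpositive. Again by (P1), their conditional means are respectively decreasing and increasing functions of the Poisson process of $B$ paths. The covariance of these means is also nonpositive. Hence $\Gamma_{AB}\le0$.

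For the second claim, note that a particle does not affect the others as long as it lives. Insert one or two extra $A$ paths. They all survive to time $t$ exactly when none has a contact on $\mathcal C$ with a $B$ that is alive in the original system. Given that system, these events are independent for different paths. For a path $\pi$ the probability is
$$s(\pi)=\exp\Big[-\kappa\int_0^t1_{\mathcal C}(\pi_{t'})\,\zeta_{t'}(\pi_{t'})\,dt'\Big].$$
Let $U(x)$ be the integral of $s(\pi)1\{\pi_t=x\}$ against the intensity measure of $A$ paths. The Mecke formula gives $E\eta(x)=EU(x)$ and $E\eta(x)[\eta(y)-\delta_{xy}]=EU(x)U(y)$. Thus $\Gamma_{AA}$ is the covariance kernel of $U$. The same argument applies to $B$. ∎

Representations of reacting particles by a random intensity are familiar; see [14]. Here the representation supplies a sign for the three-particle terms of the hierarchy.

**Lemma 2.** *For $\mathcal C=\{0\}$ and any $d$,*
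$$\langle\Gamma_{AB}(0,0)\rangle_z\ge-G_{AB}(z)\langle j(0)\rangle_z.\tag{18}$$
*For any finite $\mathcal C$ and $d\ge3$,*
$$\sum_{x\in\mathcal C}\langle\Gamma_{AB}(x,x)\rangle_z\ge-\frac g{D_A+D_B}\sum_x\langle j(x)\rangle_z.\tag{19}$$

*Proof.* Put $\chi_A(x;y)=E\{r(y)[\eta(x)-\delta_{xy}]\}-j(y)u(x)$, and define $\chi_B$ likewise. Counting the pairs destroyed by a reaction gives the exact equations
$$\partial_t\Gamma_{AA}=D_A(\Delta_x+\Delta_y)\Gamma_{AA}-\chi_A(x;y)-\chi_A(y;x),\tag{20}$$
$$\partial_t\Gamma_{AB}=(D_A\Delta_x+D_B\Delta_y)\Gamma_{AB}-\chi_A(x;y)-\chi_B(y;x)-\delta_{xy}j(x),\tag{21}$$
with zero initial values.

Particles that avoid $\mathcal C$ up to time $t$ are independent of $r$ and do not contribute to $\chi$. The number of other paths is Poisson with mean $O(1+t)$. So the $\ell^1$ norms of the $\chi$'s grow at most polynomially in $t$. By Duhamel's formula, so do those of the $\Gamma$'s. This justifies the transforms below.

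For a wave vector $q$, set $\lambda(q)=2\sum_i(1-\cos q_i)$ and
$$\Sigma(q)=\sum_{x,y}\cos[q\cdot(x-y)]\,\Gamma_{AA}(x,y).$$
By Lemma 1, $\Sigma\ge0$. Equation (20) therefore gives
$$\sum_{x,y}\cos[q\cdot(x-y)]\,\langle\chi_A(x;y)\rangle_z=-\Big(\frac z2+D_A\lambda(q)\Big)\langle\Sigma(q)\rangle_z\le0.$$
Integrate against $e^{-s\lambda(q)}$ over $q\in[-\pi,\pi]^d$. For every $s\ge0$ this yields
$$\sum_{x,y}p_s(x-y)\langle\chi_A(x;y)\rangle_z\le0,\tag{22}$$
and the same holds for $\chi_B$.

The solution of Eq. (21) satisfies
$$\begin{aligned}\langle\Gamma_{AB}(x,x)\rangle_z=-\int_0^\infty ds\,e^{-zs}\sum_{y,y'}&p_{D_As}(x-y)\,p_{D_Bs}(x-y')\\ &\times\big\langle\chi_A(y;y')+\chi_B(y';y)+\delta_{yy'}j(y)\big\rangle_z.\end{aligned}\tag{23}$$
For $\mathcal C=\{0\}$ and $x=0$, the $\chi_A$ part of the sum is $p_B(s)\sum_yp_{D_As}(y)\langle\chi_A(y;0)\rangle_z$. It is nonpositive by (22), as is the $\chi_B$ part. This proves (18).

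For general $\mathcal C$, sum (23) over all $x\in\mathbb Z^d$. The two kernels combine into $p_{(D_A+D_B)s}(y-y')$, and (22) applies again. This proves (19) with the left side summed over $\mathbb Z^d$. By Lemma 1, removing the terms with $x\notin\mathcal C$ can only increase that side. ∎

### C. Steady state

Let $d\ge3$ and let $\mathcal C$ be finite. The *reference system* starts from Poisson fields of densities $a(1-h)$ and $b(1-h)$. Denote its mean densities by $u^0,v^0$.

At any time $s$, the particles of the original system that have not visited $\mathcal C$ are alive. They form independent Poisson fields of densities at least $a(1-h)$ and $b(1-h)$, which we thin to exactly these densities. The state at time $s$ is thus a reference initial state plus extra particles of mean density
$$f^s=u_s+v_s-(a+b)(1-h)\le(a+b)h.$$
By (17),
$$\big\langle D_A|u_{s+\cdot}-u^0|+D_B|v_{s+\cdot}-v^0|\big\rangle_z\le z\,G^z*f^s.\tag{24}$$
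The kernel $zG^z$ has mass $D^*$ and tends to zero pointwise as $z\to0$, while $h$ vanishes at infinity. Hence $zG^z*h\to0$ pointwise.

Choose $S_n\to\infty$ such that the averages of $u_s,v_s$ over $0\le s\le S_n$ converge pointwise, to $\bar u,\bar v$. For fixed $t$, the averages of $u_{s+t},v_{s+t}$ have the same limits. Averaging (24) gives
$$\big\langle D_A|\bar u-u^0|+D_B|\bar v-v^0|\big\rangle_z\le z\,G^z*[\bar u+\bar v-(a+b)(1-h)].\tag{25}$$
Together with (24) at $s=0$, this shows that $\langle|u-\bar u|+|v-\bar v|\rangle_z\to0$. In particular, $\langle uv\rangle_z\to\bar u\bar v$.

Equation (16) now gives $\langle j\rangle_z\to\bar j=D_A\Delta\bar u$, and its Duhamel form gives
$$\bar u=a-\frac{G*\bar j}{D_A},\qquad\bar v=b-\frac{G*\bar j}{D_B}.\tag{26}$$
By the Tauberian theorem, $\mathcal R(t)/t\to J=\sum_x\bar j(x)$.

For one site, $\bar u(0)=\bar a\geq0$ and $\bar v(0)=\bar b\geq0$. The bracket in (25) equals $(\bar a+\bar b)h$. Therefore
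$$|\bar a-\langle u^0(0)\rangle_z|+|\bar b-\langle v^0(0)\rangle_z|\le(\bar a+\bar b)\,\epsilon(z),\tag{27}$$
where $\epsilon(z)$ does not depend on $a,b,\kappa$ and tends to zero with $z$.

### D. One site at small and large concentrations

Take $\mathcal C=\{0\}$, and evaluate $u,v,j$ at the origin. Since $j/\kappa=uv+\Gamma_{AB}(0,0)$, the two lemmas give, in every dimension,
$$k(z)\langle uv\rangle_z\le\langle j\rangle_z\le\kappa\langle uv\rangle_z.\tag{28}$$
For $d\ge3$, letting $z\to0$ yields $k\bar a\bar b\le J\le\kappa\bar a\bar b$.

The raw moment $E\eta(x)\zeta(y)$ starts from $ab$. It obeys Eq. (21) with the subtracted terms omitted from $\chi_A$ and $\chi_B$. Particles that have not visited the origin are independent of $r(0)$, so
$$E\{r(0)[\eta(x)-\delta_{x0}]\}\ge j\,a\,[1-h(x)],$$
and similarly for $B$. For $d\le2$ we read $h=1$. Solving as in (23) gives $\langle j\rangle_z\le k(z)ab$ in every dimension. For $d\ge3$, using (13) and letting $z\to0$, we obtain
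$$\frac Jk\le ab-J\,[\theta aG_B+(1-\theta)bG_A].$$
The right side equals $\theta a\bar b+(1-\theta)\bar ab$. This proves (4).

To derive (6), put $m=\min(a/G_A,b/G_B)$, so that $J\le m$ and $kab=\mu m$. The function $Q(y)=k(a-G_Ay)(b-G_By)$ decreases on $[0,m]$, and $J_*$ is its fixed point there. Since $Q(J)\le J$, we have $J_*\le J$. The four error bounds follow.

1. Suppose, by symmetry, that $\bar a/a\le\bar b/b$. Then (4) gives $J\le ka\bar b$. Hence $Q(J/2)\ge k(a/2)\bar b\ge J/2$, so $J_*\ge J/2$.
2. We have $J\le(\kappa/k)Q(J)\le(\kappa/k)J_*$, and $k/\kappa=1-kG_{AB}$.
3. Put $y=J_*/m$. Then $y\ge\mu(1-y)^2$ and $y\le J/m\le\min(1,\mu)$. Thus $J_*/J\ge(1-y)^2\ge1-2\mu$.
4. The same inequalities give $1-J_*/J\le1-y\le\mu^{-1/2}$.

This proves (i).

### E. Large $C$ sites

For any finite $\mathcal C$ in $d\geq3$, the lemmas give
$$k_2\sum_{x\in\mathcal C}\bar u\bar v\le J\le\kappa\sum_{x\in\mathcal C}\bar u\bar v,\qquad\frac1{k_2}=\frac1\kappa+\frac g{D_A+D_B}.\tag{29}$$
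Put $\psi=G*\bar j$ and $m_0=\min(aD_A,bD_B)$. By (26), $\psi\le m_0$ and $\bar u\bar v\ge(m_0-\psi)^2/(D_AD_B)$. By (12), $\sum\nu\psi=J$, so $J\le m_0\operatorname{cap}$. The Cauchy–Schwarz inequality and (29) give
$$m_0\operatorname{cap}-J=\sum\nu\,(m_0-\psi)\le\Big(\operatorname{cap}\cdot\max\nu\cdot\frac{D_AD_BJ}{k_2}\Big)^{1/2}.$$
Therefore, for a catalyst of any shape,
$$0\le1-\frac J{m_0\operatorname{cap}}\le\Big(\frac{D_AD_B\max\nu}{k_2m_0}\Big)^{1/2}.\tag{30}$$
Together with (14), this proves (ii).

### F. Balanced fluxes

Let $K_A(t)$ be $2dD_A$ times the probability that an $A$ particle which has just left the origin does not return within time $t$. Define $K_B$ likewise. Put
$$\varphi(x)=\tfrac12\big(x+\sqrt{x^2+4/\kappa}\big).$$
With $W$ a standard Brownian motion and $*$ now denoting convolution in time, let $X$ solve
$$X(t)=\alpha t+\sqrt2\,W(t)-[K_A*\varphi(X)](t)+[K_B*\varphi(-X)](t).\tag{31}$$
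The kernels are bounded and $\varphi$ is Lipschitz. On bounded time intervals the solution is therefore unique and is a Lipschitz function of the forcing in the supremum norm.

We show that the limit
$$\Psi(\alpha)=G_B^{-1}\lim_{z\to0}\langle E\varphi(-X)\rangle_z\tag{32}$$
exists and gives (8). Related diffusion limits occur for matching queues [15]. The memory kernels here describe returns to the site.

*A priori bound.* We have $k\bar a\bar b\le J\le N$ and $\bar a/G_A-\bar b/G_B=\alpha\sqrt N$. Hence $\bar a,\bar b=O(\sqrt N)$.

Let $n_A,n_B$ be the occupation numbers of the origin in the reference system. By (27), for fixed $z$ and $T$,
$$\langle E(n_A+n_B)\rangle_z=O(\sqrt N),\qquad E\int_0^T(n_A+n_B)\,dt=O(\sqrt N).\tag{33}$$
Thus the mean number of departures and returns up to time $T$ is $O(\sqrt N)$.

*Particle balance.* First arrivals form independent Poisson processes $\Pi_A,\Pi_B$ of rates $N+\alpha\sqrt N$ and $N$. At time $t$, each $A$ that has arrived is at the origin, has reacted, or is on an excursion.

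Reveal the length of each excursion when it starts. The excursions still in progress at time $t$ then start with intensity $K_A(t-s)n_A(s)$. Their number is $(K_A*n_A)(t)$ plus a centered term, whose variance is $O(\sqrt N)$ by (33). Reactions cancel in the difference of the two species, so
$$n_A-n_B=\Pi_A-\Pi_B-K_A*n_A+K_B*n_B+O_{L^2}(N^{1/4}),\tag{34}$$
uniformly for $t\le T$.

*Local equilibrium.* Put $\varphi_N(x)=\sqrt N\varphi(x/\sqrt N)$, $x=n_A-n_B$, and
$$Z=n_A-\varphi_N(x)=n_B-\varphi_N(-x).$$
Since $\varphi_N(x)\varphi_N(-x)=N/\kappa$,
$$\kappa n_An_B-N=\kappa Z\,[n_A+\varphi_N(-x)]=\kappa Z\,[n_B+\varphi_N(x)].$$
The bracket is at least $\sqrt{N/\kappa}$, because one of $\varphi_N(\pm x)$ is.

A reaction lowers $Z$ by one, and no jump changes $Z$ by more than one. The increments caused by an $A$ arrival and by a $B$ arrival sum to $1+O(N^{-1/2})$, since $\varphi_N''=O(N^{-1/2})$.

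Apply Dynkin's formula to $H(Z)=(Z^2+\sqrt N)^{1/2}$, for which $|H'|\le1$ and $0\le H''\le N^{-1/4}$. The initial value, the departures, the returns and the excess arrival rate $\alpha\sqrt N$ contribute $O(\sqrt N)$. The second-order terms contribute $O(N^{3/4})$, since the mean number of reactions is at most $NT$. As $H\ge0$,
$$E\int_0^TH'(Z)(\kappa n_An_B-N)\,dt\le O(N^{3/4}).$$
The integrand is at least $\sqrt{\kappa N}\,(|Z|-N^{1/4})$. Hence
$$E\int_0^T|Z|\,dt=O(N^{1/4}).\tag{35}$$

*Passage to the limit.* Divide (34) by $\sqrt N$ and use (35). By Gronwall's inequality, $(n_A-n_B)/\sqrt N$ is within $O(N^{-1/4})$ in mean of the solution of (31) with forcing $(\Pi_A-\Pi_B)/\sqrt N$.

By Donsker's theorem this forcing converges in law to $\alpha t+\sqrt2W$, and its supremum on $[0,T]$ has bounded second moment. Times beyond $T$ are controlled by (33) with $z/2$ in place of $z$. Therefore, for each $z>0$,
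$$N^{-1/2}\langle v^0(0)\rangle_z\to\langle E\varphi(-X)\rangle_z.$$
Equation (27) now gives
$$\limsup_{N\to\infty}\big|\bar b/\sqrt N-\langle E\varphi(-X)\rangle_z\big|\le\text{const}\cdot\epsilon(z).$$
Letting $z\to0$ shows that the limit (32) exists and that $\bar b/\sqrt N\to G_B\Psi(\alpha)$. Since $\bar b=G_B(N-J)$, Eq. (8) follows. In the same way, $\lim\bar a/\sqrt N=\lim_{z\to0}\langle E\varphi(X)\rangle_z$.

*Equal diffusion coefficients.* Now $K_A=K_B$, and (31) is linear because $\varphi(x)-\varphi(-x)=x$. A particle started at the origin is either there or on an excursion, so $p_A=1-K_A*p_A$. Hence
$$X(t)=\int_0^tp_A(t-s)\,[\alpha\,ds+\sqrt2\,dW(s)].$$
This is Gaussian, with limiting mean $\alpha G_A$ and limiting variance $2G_{AB}$. Thus
$$\Psi(\alpha)=G_A^{-1}E\varphi\big(-\alpha G_A-\sqrt{2G_{AB}}\,\xi\big),\tag{36}$$
which reduces to (9) at $\alpha=0$. This proves (iii).

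*Arbitrary diffusion coefficients.* At exact balance,
$$\max\Big\{\frac1\kappa,\ \frac{G_{AB}}{16\pi dg}\Big\}\le G_AG_B\Psi(0)^2\le\frac1\kappa+G_{AB}.\tag{37}$$
The upper bound and the lower bound $1/\kappa$ follow from (4).

For the remaining bound, take the increment of (31) over $[t,t+s]$ and average its expected absolute value over $t$. The limiting averages of $E\varphi(X)$ and $E\varphi(-X)$ are $G_A\Psi(0)$ and $G_B\Psi(0)$. Also $|X|\le\varphi(X)+\varphi(-X)$. Since $K_A$ is nonincreasing, $K_A(0)+\int|dK_A|\le4dD_A$, and similarly for $B$. It follows that
$$2\sqrt{s/\pi}=E|\sqrt2\,W(s)|\le2\Psi(0)\,(G_A+G_B+4dgs).$$
Choosing $s=(G_A+G_B)/(4dg)$ gives $\Psi(0)^2\ge[16\pi dg(G_A+G_B)]^{-1}$. Finally, $p_A(t)p_B(t)\le p_{(D_A+D_B)t}(0)$ gives $G_{AB}\le G_AG_B/(G_A+G_B)$, and (37) follows.

### G. Dimensions one and two

At the origin, $u=a-p_A*j$ and $v=b-p_B*j$. Insert $uv\ge ab-b(a-u)-a(b-v)$ in (28), and recall the upper bound of Sec. III D. This gives
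$$\frac{ab}{1/k(z)+bG_A(z)+aG_B(z)}\le\langle j\rangle_z\le k(z)\,ab.\tag{38}$$
The mass-action law therefore holds as long as $k(z)[bG_A(z)+aG_B(z)]\ll1$. In $d=1$ its constant is $k(z)\sim4\pi\sqrt{D_AD_B}/\ln(1/z)$. For $d\le2$ the condition always fails at long times.

To find the eventual rate, put $\gamma=(D_A/D_B)^{d/2}$ and assume by symmetry that $\gamma a\le b$. Write $p_B=\gamma p_A+\beta$, where $\beta(t)=o(p_A(t))$. Then
$$v=b-\gamma a+\gamma u-\beta*j\ge\gamma u-|\beta|*j.$$
Let $\hat\beta(z)$ be the Laplace transform of $|\beta|$. Since $\int p_A=\infty$, both $\hat\beta(z)$ and $G_{AB}(z)$ are $o(G_A(z))$. Moreover, $G_A(z)\langle j\rangle_z=a-\langle u\rangle_z\le a$. Equation (28) gives
$$\gamma\langle u^2\rangle_z\le\Big[\frac1\kappa+G_{AB}(z)+a\hat\beta(z)\Big]\frac a{G_A(z)}\longrightarrow0.$$
Thus $\langle u\rangle_z\to0$ and $\langle j\rangle_z\sim a/G_A(z)$. Equation (15) and the Tauberian theorem give (10), which proves (iv).

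### H. Many catalytic sites

In the setting of (v), the mean densities satisfy
$$\rho_A'=\rho_B'=-c\,j^*(t),\qquad j^*(t)=\kappa E[\eta_t(0)\zeta_t(0)\mid0\in\mathcal C]\le\kappa ab.$$
Fix $\tau$ and consider times up to $\tau/c$.

*The bulk is locally Poisson.* We combine a variance estimate with a period of free motion, as van den Berg and Kesten did for coalescing walks [16]. Put $T=c^{-5/6}$, $p=p_{D_AT}$ and $M=\sum_xp(x)\eta_s(x)$, so that $EM=\rho_A(s)$.

Split $\operatorname{Var}M$ by conditioning on $\mathcal C$ and then on the $B$ paths. The Poincaré inequality bounds the variance of a Poisson functional by the integrated mean square effect of adding one point [11]. By (P1), an added particle changes $M$ by at most $p(Y)$, where $Y$ is the position of its discrepancy. By translation invariance, summing $Ep(Y)^2$ over starting sites gives $\sum_xp(x)^2$. The particles therefore contribute at most $(a+b)\sum p^2$.

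Making a site active creates at most $2V$ discrepancies, where $V$ counts the contacts there up to time $s$. We have $EV^2=O((1+s)^2)$. By the Efron–Stein inequality [17], the Cauchy–Schwarz inequality and translation invariance, the catalysts contribute at most $4cEV^2\sum p^2$. Since $\sum p^2=O(T^{-d/2})$,
$$\operatorname{Var}M=O(c^{-1}T^{-d/2})=O(c^{1/4}).$$
The same estimate holds for $B$.

Switching off reactions during $[s,s+T]$ adds particles of mean density $O(cT)=o(1)$. Under free motion, each particle lands in a fixed finite box $\Lambda$ with probability $O(T^{-d/2})$, independently of the others. Le Cam's inequality [18] bounds the total variation distance from a Poisson field by the sum of the squares of these probabilities. The mean of that sum tends to zero.

Hence, uniformly for $T\le t\le\tau/c$, the configuration in $\Lambda$ is within $o(1)$ in total variation of independent Poisson fields of densities $\rho_A(t),\rho_B(t)$. This remains true given $0\notin\mathcal C$, an event of probability $1-c$.

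*Effect of a tagged site.* Couple the systems with $0\in\mathcal C$ and with $0\notin\mathcal C$. By (17) with $z=c/\tau$, their discrepancy density satisfies
$$c\int_0^{\tau/c}f_t(x)\,dt\le\text{const}\cdot G(x),\tag{39}$$
with a constant independent of $c$ and $x$.

*Comparison with one site.* Fix $L\ge1$. Let $q_L(x)$ be the probability that the faster walk reaches the origin from $x$ within time $L$. Then $\sum_xq_L(x)\le1+2dD^*L$.

By (P1), adding a particle at $x$ changes the mean number of reactions of the one-site system in time $L$ by at most $q_L(x)$. Write $\mathcal R_{a,b}(L)$ for this mean with Poisson initial data. The functions $\mathcal R_{a,b}(L)/L$ are thus Lipschitz in $(a,b)$, uniformly in $L$. They converge to $J$ locally uniformly, and $J$ is Lipschitz.

Consider the free paths that visit the origin during $[t,t+L]$. Their number is Poisson with mean $O(L)$, and it bounds the number of reactions there. They all stay in $\Lambda$ during this interval with probability tending to one as $\Lambda$ grows. For fixed $\Lambda$, the probability that it contains another active site tends to zero with $c$. Outside these exceptional events, the reactions at the origin are those of the one-site system started from the particles in $\Lambda$.

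Replace these particles first by those of the system with $0\notin\mathcal C$, and then by Poisson fields. All counts are dominated by Poisson variables, so the errors in probability are also small in mean. Letting $c\to0$ and then enlarging $\Lambda$, we obtain
$$\Big|\int_t^{t+L}j^*\,dt'-\mathcal R_{\rho_A(t),\rho_B(t)}(L)\Big|\le\sum_xf_t(x)q_L(x)+o(1),\tag{40}$$
uniformly for $T\le t\le\tau/c$.

Multiply (40) by $c/L$ and integrate over $t$. Times before $T$ contribute $O(cT)$. By (39), the sum contributes $O(L^{-1}\sum_xG(x)q_L(x))$. This tends to zero as $L\to\infty$, because $q_L\le1$, $\sum q_L=O(L)$ and $G$ vanishes at infinity. Taking $c\to0$ and then $L\to\infty$ gives
$$\rho_A(\tau'/c)=a-\int_0^{\tau'}J\big(\rho_A(s/c),\rho_B(s/c)\big)\,ds+o(1),$$
uniformly for $\tau'\le\tau$, and likewise for $\rho_B$. Gronwall's inequality proves (v).

## IV. Discussion

Equation (4) joins the two regimes of Ref. [2]. The exact rate is the product of the depleted concentrations at the site and a coefficient between $k$ and $\kappa$. The value $\kappa$ corresponds to the factorized theory for large concentrations, which thus never underestimates the rate. The value $k$ is the two-particle constant of the dilute theory, with transport resistance $G_{AB}$.

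Using the dilute constant in the dense theory gives Eq. (5). It is exact in the limits of weak reactivity, small concentrations and large concentrations. For all parameters, $J_*\le J\le2J_*$.

At balance, the factorized theory gives $G_AG_B\Psi(0)^2=1/\kappa$, so its correction vanishes for fast reactions. Equation (37) shows that the true correction does not. The two species reach the site in independent random streams, and whichever is temporarily in excess partly escapes. For equal diffusion coefficients, $\Psi(0)\to\sqrt{G_{AB}/\pi}/G_A$ as $\kappa\to\infty$. This answers, for a single lattice site, the question raised in Ref. [2].

For $d\le2$, the mass-action law at an isolated site is only transient. Recurrence eventually exhausts the species with the smaller flux near the site, and the rate becomes linear in its concentration. This agrees with the first-order regime predicted for interfaces in [7].

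The results concern a lattice model with on-site reactions and immobile catalysts. In the crossover $\mu\sim1$ we bound $J$ but do not obtain it in closed form. Statement (v) covers times of order $1/c$. It does not address $t\to\infty$ at fixed $c$, where segregation of the reactants [12] can matter.
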